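# Hadwiger's parallelogram from a rotating right angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aslam, Chen, Frick, Saloff-Coste, Setiabrata and Thomas proved Hadwiger's conjecture that every simple closed curve in $\mathbb R^3$ inscribes a parallelogram, and showed that the vertices of these parallelograms are dense in the curve. We give a short proof that needs no necklace splitting. Its geometric ingredient is Thales' theorem, and the only topology it assumes is the winding number of a plane loop. A further short argument sharpens density: all but at most four points of the curve are vertices, and four is best possible.

## 1. Introduction

Let $D\subset\mathbb C$ be the closed unit disc and $S$ its boundary circle. A *loop* is a continuous map $\gamma\colon S\to\mathbb R^3$, and it is *simple* if it is injective. An *inscribed parallelogram* consists of four **distinct** points $P_1,\dots,P_4$ of $\gamma(S)$ with $P_1+P_3=P_2+P_4$. As in Hadwiger's question [6] and in [2], the four points may be collinear, in which case they are a limit of ordinary parallelograms.

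**Theorem 1** (Aslam et al. [2, Theorem 2.4]). *Every simple loop in $\mathbb R^3$ inscribes a parallelogram. Moreover, the vertices of its inscribed parallelograms are dense in the loop.*

### Previous work

Hadwiger posed the problem in 1971. Guggenheimer [5] treated $C^2$ curves. Makeev [8] treated $C^1$ curves, as did Vrećica and Živaljević [12] by another method. Under these smoothness hypotheses one even obtains a rhombus.

The only proof I know for all continuous curves is that of [2]. It has three stages:

1. Prove a necklace-splitting theorem of Hobby–Rice type [7], using deleted joins and Dold's theorem.
2. Specialize to two thieves and four functions, and merge and reindex the intervals until they alternate.
3. Apply the result to the three coordinates and an auxiliary function, which locates a vertex and excludes coincident vertices.

For two thieves, stage 1 can be shortened by the argument of Pinkus [10] or of Alon and West [1]. This gives the simplest proof I can assemble from the literature. It keeps stages 2 and 3 and rests on the Borsuk–Ulam theorem for maps $S^4\to\mathbb R^4$.

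For plane curves, Schwartz [11] proved that all but at most four points are vertices of inscribed rectangles. His proof analyses the space of rectangles in a generic polygon and then passes to a limit.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. We rotate a right angle whose arms pass through two opposite points $z$ and $-z$ of the parameter disc. This defines an explicit map from a solid cylinder to $\mathbb R^3$. A single cancellation, supplied by Thales' theorem, shows both that the map is odd on the boundary and that each zero gives four distinct vertices.

There is therefore no splitting theorem, no merging of intervals, no auxiliary function and no case analysis of coincident vertices. The dimension also drops from four to three, where a short quaternion calculation reduces the existence of a zero to a winding number. That calculation is included, so the proof does not quote the Borsuk–Ulam theorem.

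Section 3 proves the following strengthening, which I have not found in the literature.

**Theorem 2.** *All but at most four points of a simple loop in $\mathbb R^3$ are vertices of inscribed parallelograms. The number four cannot be lowered.*

Schwartz's four-point theorem, as stated above, follows in a few lines. So do both rectangle theorems of [2]. The separate results of [2] on splitting loops and necklaces into $r$ parts are not treated here.

### Borrowed ideas

Exchanging two perpendicular families of chords by a quarter turn goes back to Emch [4]. He used chords of the curve itself, whereas we use chords of the parameter circle. Treating the midpoint as a function of an unordered pair is Vaughan's idea (see [9]). Preventing degeneration by balancing the lengths of opposite arcs appears in [2] and [11]. Lemma 4 is the classical three-dimensional Borsuk–Ulam theorem [3]. Its proof below is an explicit form of the standard device of lifting through the Hopf map, and I claim no novelty for it.

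## 2. Proof of Theorem 1

Let $\gamma$ be a loop. If a line $L$ meets $S$ in the points $a$ and $c$, with $a=c$ for a tangent, put
$$\sigma(L)=\gamma(a)+\gamma(c).$$
This depends continuously on $L$, among lines that meet $D$.

**Proposition 3.** *For every loop $\gamma$ there are perpendicular lines $L,L'$, meeting at a point $p\in D$, such that $\sigma(L)=\sigma(L')$. If $\gamma$ is simple, then $|p|<1$.*

*Proof.* Let $L(z,\theta)$ be the line through $z$ with direction $e^{i\theta}$. On the cylinder $K=D\times[-\frac\pi4,\frac\pi4]$ define
$$F(z,\theta)=\sigma\big(L(z,\theta)\big)-\sigma\big(L(-z,\theta+\tfrac\pi2)\big).$$
The two lines meet at a point $p$ with $(p-z)\perp(p+z)$. Hence $|p|=|z|$, which is Thales' theorem. We check that $F(-x)=-F(x)$ for all $x\in\partial K$.

*Top and bottom.* Replacing $(z,\frac\pi4)$ by $(-z,-\frac\pi4)$ exchanges the two lines, so it changes the sign of $F$.

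*Side.* If $|z|=1$, then $p\in S$. The first line meets $S$ in $p$ and $z$, and the second in $p$ and $-z$. (This includes the case $p=\pm z$, where one line is a diameter and the other a tangent.) The terms $\gamma(p)$ cancel, leaving
$$F(z,\theta)=\gamma(z)-\gamma(-z)\qquad(|z|=1),\tag{1}$$
which is odd.

By Lemma 4 below, $F$ has a zero $(z,\theta)$. If $\gamma$ is simple, then (1) never vanishes, so $|p|=|z|<1$. ∎

**Lemma 4.** *A continuous map $F\colon K\to\mathbb R^3$ that is odd on $\partial K$ has a zero.*

*Proof.* Suppose not, and put $u=F/|F|$ and $n=u(0)$. Identify the target $\mathbb R^3$ with the imaginary quaternions. Unit vectors $v,w$ then satisfy $v^2=w^2=-1$, so
$$v(v+w)=(v+w)w.\tag{2}$$
By uniform continuity, we can choose $N$ so large that, for every $x\in K$, no two consecutive vectors among $u_k=u(kx/N)$, $0\le k\le N$, are opposite. Then
$$Q(x)=(u_N+u_{N-1})\cdots(u_2+u_1)(u_1+u_0)$$
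is continuous and never zero. Applying (2) to each factor, and then conjugating, gives
$$u(x)\,Q(x)=Q(x)\,n,\qquad \overline{Q(x)}\,u(x)=n\,\overline{Q(x)}.$$
For $x\in\partial K$ put $G(x)=\overline{Q(-x)}\,Q(x)\neq0$. Since $u(x)=-u(-x)$,
$$G(x)\,n=\overline{Q(-x)}\,u(x)\,Q(x)=-n\,G(x).$$
For real $s$ and imaginary $v$ we have $(s+v)n+n(s+v)=2sn-2\langle v,n\rangle$. So $G(x)$ is imaginary and lies in the plane $n^\perp\subset\mathbb R^3$. Consequently $G(-x)=\overline{G(x)}=-G(x)$.

Thus $G$ is an odd map from $\partial K$ to a punctured plane. Along half of the equator $S\times\{0\}$ its argument changes by an odd multiple of $\pi$, and along the other half it changes by the same amount. Its winding number along the equator is therefore odd. But the equator contracts to a point in $\partial K$, so this winding number is zero, a contradiction. ∎

We also recall a fact of school geometry. Suppose two perpendicular lines meet at $p\in D$ and cut $S$ in $a,c$ and in $b,d$. Then $a,b,c,d$ divide $S$ into consecutive arcs whose lengths satisfy
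$$|ab|+|cd|=|bc|+|da|=\pi,\tag{3}$$
and all four lengths are positive if $|p|<1$.

(To check this, rotate the lines to $x=\cos\alpha$ and $y=\sin\beta$. The condition $p\in D$ lets us take $|\beta|\le\alpha\le\pi-|\beta|$, with strict inequalities if $|p|<1$. The four points then have arguments $-\alpha,\ \beta,\ \alpha,\ \pi-\beta$.)

*Proof of Theorem 1.* Given a nonempty open arc $J$ of the simple loop, reparametrize so that $J$ contains the image of an open semicircle. Proposition 3 gives perpendicular chords $ac$ and $bd$ that cross inside the disc and satisfy
$$\gamma(a)+\gamma(c)=\gamma(b)+\gamma(d).$$
Their four endpoints are distinct, so their images form an inscribed parallelogram. By (3), each of the four arcs is shorter than $\pi$. Hence the semicircle contains one of $a,b,c,d$, and $J$ contains a vertex. ∎

## 3. At most four exceptional points

Proposition 3 does not require injectivity, so we may let the parametrization pause at chosen points.

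*Proof of Theorem 2.* Let $\gamma$ be simple, and let $s_1,\dots,s_5\in S$ be distinct. We show that some $\gamma(s_j)$ is a vertex.

Choose a continuous map $\varphi\colon S\to S$ that travels once around the circle without reversing, pauses at each $s_j$ throughout a closed arc $I_j$ of $70^\circ$, and pauses nowhere else. This is possible because $5\cdot70^\circ<360^\circ$. Every fibre of $\varphi$ is a point or one of the disjoint arcs $I_j$.

Apply Proposition 3 to $\gamma\circ\varphi$. We obtain points $a,b,c,d$ satisfying (3), whose images $a',b',c',d'$ under $\gamma\circ\varphi$ satisfy $a'+c'=b'+d'$.

*The four images are distinct.* Suppose not. Since $\gamma$ is injective and $\varphi$ weakly preserves cyclic order, $\varphi$ is constant on one of the four arcs, possibly one of length zero. After a cyclic relabelling, this arc is $ab$. Then $|ab|\le70^\circ$ and $a'=b'$. It follows that $c'=d'$, so $c$ and $d$ lie in one fibre of $\varphi$. The arc $cd$ has length at most $180^\circ$, so it lies within that fibre. Hence $|ab|+|cd|\le140^\circ$, contradicting (3).

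*One of the images is some $\gamma(s_j)$.* Otherwise each $I_j$ avoids $a,b,c,d$ and so lies within one of the four arcs. One of the two sets $ab\cup cd$ and $bc\cup da$ then contains three of the $I_j$. Its length is at least $210^\circ$, again contradicting (3).

*Sharpness.* Take $\gamma(e^{it})=(\cos t,\sin t,\cos2t)$. For an inscribed parallelogram with parameters $a,b,c,d\in S$, the first two coordinates give $a+c=b+d$. Two different chords of a circle share a midpoint only if both are diameters, so $c=-a$ and $d=-b$. The third coordinate now gives $\operatorname{Re}(a^2)=\operatorname{Re}(b^2)$. If $a^2=\pm1$, this forces $b^2=a^2$, so $b\in\{a,c\}$, which is impossible. Thus none of the four points $\gamma(\pm1),\gamma(\pm i)$ is a vertex. ∎

## 4. Rectangles in plane curves

**Corollary 5.** *Let $\eta\colon S\to\mathbb R^2$ be a Jordan curve.*

(a) (Schwartz [11]; density is [2, Theorem 2.6].) *All but at most four points of $\eta$ are vertices of nondegenerate inscribed rectangles.*

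(b) ([2, Theorem 3.2], [11].) *If $\eta$ is rectifiable, some nondegenerate inscribed rectangle cuts it into four arcs such that the two pairs of opposite arcs have equal total length.*

*Proof.* Following [2], consider the simple loop $\gamma=(\eta,|\eta|^2)$ in $\mathbb R^3$. A parallelogram inscribed in $\gamma$ projects to four distinct points $m\pm v$, $m\pm w$ of $\eta$. The third coordinate gives
$$2|m|^2+2|v|^2=2|m|^2+2|w|^2.$$
So the four points are the ends of two different diameters of a circle, and they form a nondegenerate rectangle.

Part (a) now follows from Theorem 2. For (b), parametrize $\eta$ proportionally to arc length and apply Proposition 3 and (3). ∎

Schwartz also controls the orientation of the rectangles and finds connected families of them. We do not recover those conclusions.
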